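\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On the failure of the Hulek--Paranjape--Ramanan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Hulek, Paranjape and Ramanan on the syzygy bundle of a canonical curve, a strengthening of Green's conjecture. It fails in every genus $g\geq 9$, for every Clifford index at least $3$, and for the general $k$-gonal curve of genus $g$ whenever $2k+33\leq g\leq 3k-2$.
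\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g\geq 2$ with canonical bundle $K$. A globally generated line bundle $B$ on $C$ has a \emph{syzygy bundle} $M_B$, the kernel of its evaluation map:
\[
0\to M_B\to H^0(C,B)\otimes\cO_C\to B\to 0.
\]
We write $E=M_K^*$. A section of $\ext{i}E$ is \emph{locally decomposable} if its value at every point is a wedge product of $i$ vectors.

The sections of the bundles $\ext{i}E$ encode the linear syzygies of the canonical curve. Paranjape and Ramanan \cite{PR} observed that Green's conjecture \cite{Green} amounts to the surjectivity of $\ext{i}H^0(E)\to H^0(\ext{i}E)$ for all $i$ up to the Clifford index of $C$. They proved that in this range the image contains every locally decomposable section. Green's conjecture is now known for general curves \cite{Voisin1,Voisin2} and for general curves of each gonality, see \cite{Aprodu}.

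In \cite{HPR}, Hulek, Paranjape and Ramanan conjectured that \emph{for every curve $C$ and every $i$, the space $H^0(\ext{i}E)$ is spanned by locally decomposable sections}; see also \cite[Conjecture 1.1]{Anand}. By \cite{PR}, this would imply Green's conjecture. It is clear for hyperelliptic curves, and it is proved in \cite{HPR} for curves of Clifford index $1$. Eusen and Schreyer \cite{ES} showed that $E$ cannot be replaced by an arbitrary globally generated bundle, and Anand \cite{Anand} proved an analogue for line bundles of large degree on hyperelliptic curves. As far as we know, the conjecture itself has remained open. The following curves are counterexamples.

\begin{proposition}\label{prop:cone}
Let $C\subset\bP^3$ be a smooth complete intersection of a quadric cone and a surface of degree $k\geq 5$. Then $C$ has Clifford index $k-2$, and $H^0(\ext{k-1}E)$ is not spanned by locally decomposable sections.
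\end{proposition}

These curves have genus $(k-1)^2$. Related constructions fill in the other genera.

\begin{theorem}\label{thm:genus}
For every $g\geq 9$ there is a smooth curve of genus $g$ and Clifford index $c\in\{3,4\}$ such that $H^0(\ext{c+1}E)$ is not spanned by locally decomposable sections.
\end{theorem}

All these curves have a minimal pencil which is a non-reduced point of its Brill--Noether scheme. One might therefore hope to save the conjecture by a genericity assumption on the pencil. Our main result rules this out.

\begin{theorem}\label{thm:gonal}
Let $C$ be a general $k$-gonal curve of genus $g$, where
\[
2k+33\leq g\leq 3k-2,
\]
and let $i=\lfloor (g-5)/2\rfloor$. Then $H^0(\ext{i}E)$ is not spanned by locally decomposable sections. In particular, for every $g\geq 106$ the conjecture fails on a locus of codimension at most $36$ in $\mathcal{M}_g$.
\end{theorem}

The proofs rest on linear equations, one for each pair of points in a fibre of the minimal pencil, which hold for every locally decomposable section. To obtain them we combine the counting argument of \cite[Lemma 3.9]{PR} with the rank two bundle attached to a syzygy of low rank, as in \cite{AN,vB}. We then construct sections violating the equations. Syzygies that do not come from the scroll of a minimal pencil were found earlier by Schicho, Schreyer and Weimann for non-reduced pencils \cite[Proposition 4.10]{SSW} and by Bopp for $5$-gonal curves \cite{Bopp}. Their existence alone does not contradict the conjecture, which allows sections coming from arbitrary subbundles of $E$.

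\section*{Proofs of the results}

We write line bundles additively. By Riemann--Roch, the Clifford index of a line bundle $B$ is
\[
\Cliff(B)=\deg B-2h^0(B)+2=g+1-h^0(B)-h^1(B).
\]
We say that $B$ \emph{contributes} if $h^0(B)\geq 2$ and $h^1(B)\geq 2$. The Clifford index $\Cliff(C)$ is the least Clifford index of a contributing line bundle.

Let $f\colon C\to\bP^1$ be a cover of degree $k$ and let $i$ be an integer. Throughout we put
\[
A=f^*\cO(1),\qquad L=K-A,\qquad V=H^0(K),\qquad p=g-1-i.
\]
We call $i$ \emph{admissible} for $f$ if the following conditions hold.
\begin{itemize}
\item[(A1)] $k-1\leq i<\frac32(k-2)$.
\item[(A2)] If $B$ contributes and $\Cliff(B)<i$, then one of $B$ and $K-B$ is of the form $A+D$ with $D\geq 0$ and $h^0(A+D)=2$.
\item[(A3)] Either $2i\leq g-5$, or else $i=k-1$, $g\geq 2k-1$ and the multiplication map $\Sym^2H^0(L)\to H^0(2L)$ is surjective.
\end{itemize}
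The inequality $\Cliff(B)<i$ in (A2) is equivalent to
\begin{equation}\label{eq:many}
h^0(B)+h^1(B)\geq p+3.
\end{equation}
Conditions (A1) and (A3) give
\begin{equation}\label{eq:numerics}
k\geq 5,\qquad 2p\geq g-1,\qquad 4\leq p\leq g-k.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $i$ be admissible. Then $h^0(A)=2$, $h^0(L)=g-k+1$ and $\Cliff(C)=k-2$. The only contributing line bundles of Clifford index $k-2$ are $A$ and $L$. Moreover, $L$ is globally generated and $h^0(L-A)<p$.
\end{lemma}

\begin{proof}
We have $h^0(A)\geq 2$ and $h^1(A)\geq g-k+1\geq p+1$. So $A$ satisfies \eqref{eq:many}, and (A2) forces $h^0(A)=2$. The assertions on the Clifford index follow from (A2), since $i\geq k-1$. If $x$ were a base point of $L$, then $A+x$ would contribute with Clifford index $k-3$. Finally, $h^0(2A)\geq 3$ and $h^1(2A)=h^0(L-A)$, so $h^0(L-A)\geq p$ would contradict (A2) for $B=2A$.
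\end{proof}

The next lemma uses the method of \cite[Lemma 3.9]{PR}.

\begin{lemma}\label{lem:sections}
Let $i$ be admissible. Let $G$ be a vector bundle of rank $p$, generated by a subspace $U\subset H^0(G)$. Assume that $H^0(G^*)=0$ and that $K-\det G$ is effective. Then $\dim U\leq p+2$.
\end{lemma}

\begin{proof}
We construct subbundles $0=G_0\subset G_1\subset\dots\subset G_m=G$. Suppose that $G_{l-1}\neq G$ has been defined, and let $U_l$ be the image of $U$ in $H^0(G/G_{l-1})$. The bundle $G/G_{l-1}$ is generated by $U_l$ and is not trivial, so its rank is less than $\dim U_l$. Hence we can choose a subbundle $N_l=G_l/G_{l-1}$ of least possible rank $n_l\geq 1$ such that
\[
\dim\bigl(U_l\cap H^0(N_l)\bigr)=n_l+s_l\quad\text{with } s_l\geq 1.
\]
At the end of this process $\sum n_l=p$ and $\dim U=p+\sum s_l$.

Put $B_l=\det N_l$. By minimality, any $n_l$ independent sections in $U_l\cap H^0(N_l)$ generate $N_l$ generically. So the projectivised kernel of
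\[
\ext{n_l}\bigl(U_l\cap H^0(N_l)\bigr)\to H^0(B_l)
\]
is disjoint from the Grassmannian, which has dimension $n_ls_l$. Therefore
\begin{equation}\label{eq:PR}
h^0(B_l)\geq n_ls_l+1.
\end{equation}
Note also that $K-\sum B_l$ is effective.

If $m=1$, then $ps_1\leq g-1\leq 2p$ by \eqref{eq:PR} and \eqref{eq:numerics}, and we are done. If $m\geq 2$, then every $B_l$ contributes, so $\deg B_l\geq k-2+2n_l$. Summing over $l$ gives $2g-2\geq m(k-2)+2p$, that is, $m(k-2)\leq 2i$. Thus $m=2$ by (A1).

It remains to show that $s_1=s_2=1$. The two cases are symmetric, so suppose that $s_1\geq 2$. Then
\[
h^0(B_1)\geq 2n_1+1\geq 3,\qquad h^1(B_1)\geq h^0(B_2)\geq n_2+1.
\]
Hence $B_1$ satisfies \eqref{eq:many}, and (A2) gives $n_2=1$. But then $h^0(B_1)+h^1(B_1)\geq 2p+1\geq g$. So $\Cliff(B_1)\leq 1<k-2$, a contradiction.
\end{proof}

Since $E$ has rank $g-1$ and determinant $K$, there is an isomorphism
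\[
\ext{i}E\cong\ext{p}M_K\otimes K,
\]
and it preserves decomposability. We work with the right-hand side from now on.

To evaluate sections at a point $x\in C$, we trivialise the fibre of $L$ at $x$ and the fibre of $\cO(1)$ at $f(x)$. This also trivialises the fibres of $A$, $K$ and $K+A$. With this convention, a section of $A$ coming from $\bP^1$ has the same value at all points of a fibre of $f$. For $B\in\{K,L\}$, let $\iota_x$ denote contraction on $\ext{\bullet}H^0(B)$ with evaluation at $x$. For $N\in\{K,K+A\}$, a section of $\ext{p}M_B\otimes N$ is then an element $\gamma\in\ext{p}H^0(B)\otimes H^0(N)$ with $\iota_x\gamma(x)=0$ for all $x$. We consider the linear equations
\begin{equation}\label{eq:secant}
\iota_y\gamma(x)+\iota_x\gamma(y)=0\qquad\text{for all $x,y\in C$ with $f(x)=f(y)$.}
\end{equation}

\begin{proposition}\label{prop:equations}
Let $i$ be admissible. Then every locally decomposable section $\gamma$ of $\ext{p}M_K\otimes K$ satisfies \eqref{eq:secant}.
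\end{proposition}

\begin{proof}
We may assume $\gamma\neq 0$. Then $\gamma$ is a section of $\det G^*\otimes K$ for a subbundle $G^*\subset M_K$ of rank $p$. So $K-\det G$ is effective, and $H^0(G^*)\subset H^0(M_K)=0$. By Lemma~\ref{lem:sections}, the image of $V^*\to H^0(G)$ has dimension at most $p+2$. Hence $\gamma\in\ext{p}W\otimes V$ for some subspace $W\subset V$ of dimension exactly $p+2$.

We first attach a rank two bundle to $\gamma$, following \cite{AN,vB}. A generator of $\ext{p+2}W$ identifies $\gamma$ with an element $b\in\ext{2}W^*\otimes V$. Let $e\in W^*\otimes V$ be the inclusion, so that $e(x)\in W^*$ is evaluation at $x$. Then $\iota_y\gamma(x)$ corresponds to $e(y)\wedge b(x)$. Our assumptions on $\gamma$ say that $b(x)\wedge b(x)=0$ and $e(x)\wedge b(x)=0$. Put $T=W\oplus\bC$, let $z\in T^*$ be the last coordinate, and set
\[
\Phi=b+z\wedge e\in\ext{2}T^*\otimes V.
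\]
For all $x,y\in C$ we have
\begin{equation}\label{eq:Phi}
\Phi(x)\wedge\Phi(y)=b(x)\wedge b(y)+z\wedge\bigl(e(y)\wedge b(x)+e(x)\wedge b(y)\bigr).
\end{equation}
In particular $\Phi(x)\wedge\Phi(x)=0$, so $\Phi$ defines a morphism from $C$ to the Grassmannian of planes in $T^*$. This gives a rank two quotient $T\otimes\cO_C\to\cV$ with $\Phi(x)\in\ext{2}\cV_x^*$ and $\det\cV=K-Z$, where $Z$ is the divisor of zeros of $\Phi$.

The map $T\to H^0(\cV)$ is injective. Indeed, an element $(w,c)$ of its kernel lies in the kernel of the $V$-valued form $\Phi$. Pairing with $(0,1)$ gives $w=0$, and pairing with $W$ then gives $c=0$. Thus
\[
h^0(\cV)\geq p+3.
\]

We claim that $\cV$ has a quotient isomorphic to $\cO_C$ or to $A$. We treat the two cases of (A3) separately.

Suppose that $2i\leq g-5$, that is, $2p\geq g+3$. Elementary modifications along $Z$ give a rank two bundle $\cV'\supset\cV$ with determinant $K$. By Nagata's theorem \cite{Nagata}, every rank two bundle of degree $d$ on $C$ has a line subbundle of degree at least $(d-g)/2$. So there is an exact sequence
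\[
0\to B\to\cV'\to K-B\to 0
\]
with $\deg B\geq g/2-1$. We obtain
\[
p+3\leq h^0(B)+h^1(B)=2h^0(B)+g-1-\deg B\leq 2h^0(B)+g/2,
\]
and hence $h^0(B)\geq 3$. By (A2), either $h^0(K-B)\leq 1$, or $K-B=A+D$ with $h^0(A+D)=2$. The image of $\cV$ in $K-B$ is non-zero and globally generated, so it is isomorphic to $\cO_C$ or to $A$.

Suppose now that the second case of (A3) holds, so that $p=g-k$. The Grassmannian of planes in $T$ has dimension $2p+2\geq g$, so it meets the projectivised kernel of $\Phi\colon\ext{2}T\to V$. Thus $\cV$ has a line subbundle $B$ with $h^0(B)\geq 2$. The quotient $B'=\cV/B\subset K-B$ is globally generated, and we may assume that it is not trivial. Then $B$ contributes, and Lemma~\ref{lem:basic} gives
\[
p+3\leq h^0(\cV)\leq h^0(B)+h^0(B')\leq h^0(B)+h^1(B)\leq p+3.
\]
So equality holds throughout, and $B$ is $A$ or $L$. As $K-B$ is globally generated, we get $B'=K-B$. If $B=L$ we are done. If $B=A$, then $0\to A\to\cV\to L\to 0$ is exact on global sections. This means that its class in $H^1(A-L)=H^0(2L)^*$ annihilates the image of $H^0(L)\otimes H^0(L)$. By (A3) the class is zero, so $A$ is a quotient of $\cV$. This proves the claim.

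Since $h^0(A)=2$, the resulting surjection from $T\otimes\cO_C$ to $\cO_C$ or $A$ is pulled back from $\bP^1$. So if $f(x)=f(y)$, the planes $\cV_x^*$ and $\cV_y^*$ in $T^*$ have a line in common. Hence $\Phi(x)\wedge\Phi(y)=0$, and \eqref{eq:secant} follows from \eqref{eq:Phi}.
\end{proof}

Sections that violate \eqref{eq:secant} will come from the smaller syzygy bundle $M_L$.

\begin{proposition}\label{prop:criterion}
Let $i$ be admissible, and assume that
\begin{equation}\label{eq:criterion}
h^0\bigl(\ext{p}M_L\otimes(K+A)\bigr)>3\binom{g-k+1}{p+1}.
\end{equation}
Then $H^0(\ext{i}E)$ is not spanned by locally decomposable sections. For $i=k-1$, condition \eqref{eq:criterion} reads $h^0(2A)\geq 4$.
\end{proposition}

\begin{proof}
For $i=k-1$ we have $\ext{p}M_L=\det M_L=-L$, which gives the last assertion. Suppose that $H^0(\ext{i}E)$ is spanned by locally decomposable sections. By Proposition~\ref{prop:equations}, every section of $\ext{p}M_K\otimes K$ then satisfies \eqref{eq:secant}. We show that \eqref{eq:criterion} fails.

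Put $F=H^0(L)$ and let $\sigma,\sigma'$ be a basis of $H^0(A)$. Multiplication by $\sigma$ induces an injection $\sigma_*\colon\ext{\bullet}F\to\ext{\bullet}V$ with $\iota_x\sigma_*=\sigma(x)\,\sigma_*\iota_x$. By the base point free pencil trick, the map $H^0(A)\otimes V\to H^0(K+A)$ has kernel $F$. It therefore has rank $g+k-1$ and is surjective. So any section $u$ of $\ext{p}M_L\otimes(K+A)$ can be written as
\[
u=\sum_m\alpha_m\otimes(\sigma v_m+\sigma'w_m),\qquad \alpha_m\in\ext{p}F,\quad v_m,w_m\in V.
\]
Since $A+L=K$, the formula
\[
\gamma(x)=\sum_m\bigl(v_m(x)\,\sigma_*\alpha_m+\sigma'(x)\,w_m\wedge\sigma_*\iota_x\alpha_m\bigr)
\]
defines an element $\gamma\in\ext{p}V\otimes V$. If $f(x)=f(y)$, then $\sigma(x)=\sigma(y)$ and $\sigma'(x)=\sigma'(y)$, so
\begin{multline*}
\iota_y\gamma(x)=\sum_m\Bigl((\sigma v_m)(x)\,\sigma_*\iota_y\alpha_m+(\sigma'w_m)(y)\,\sigma_*\iota_x\alpha_m\\
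-\sigma(x)\sigma'(x)\,w_m\wedge\sigma_*\iota_y\iota_x\alpha_m\Bigr).
\end{multline*}
The last term is antisymmetric in $x$ and $y$. Symmetrising gives
\[
\iota_y\gamma(x)+\iota_x\gamma(y)=\sigma_*\bigl(\iota_yu(x)+\iota_xu(y)\bigr).
\]
For $y=x$ this shows that $\gamma$ is a section of $\ext{p}M_K\otimes K$. Hence $\gamma$ satisfies \eqref{eq:secant}, and so does $u$.

Let $D=x_1+\dots+x_k$ be a reduced fibre of $f$, and write $\iota_a=\iota_{x_a}$ and $u_a=u(x_a)\in\ext{p}F$. We claim that there is an $\alpha\in\ext{p+1}F$ with $u_a=\iota_a\alpha$ for all $a$. Order the points so that the evaluations at $x_1,\dots,x_s$ form a basis of the span of all $k$ evaluations in $F^*$. The relations $\iota_au_b+\iota_bu_a=0$ are preserved when we subtract a tuple of the form $(\iota_a\alpha)_a$ from $(u_a)_a$.

Suppose that $u_1=\dots=u_{a-1}=0$ for some $a\leq s$. Then $u_a$ is killed by $\iota_1,\dots,\iota_a$. Choose $\tau\in F$ vanishing at $x_1,\dots,x_{a-1}$ with $\tau(x_a)=1$. Subtracting the tuple given by $\tau\wedge u_a$, we reach $u_1=\dots=u_a=0$. After $s$ such steps, every $u_b$ is killed by $\iota_1,\dots,\iota_s$ and so lies in $\ext{p}H^0(L-D)$. This space is zero by Lemma~\ref{lem:basic}, which proves the claim.

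Now consider the map of vector bundles on $\bP^1$ given by contraction,
\[
\psi\colon\ext{p+1}F\otimes\cO(2)\to\ext{p}F\otimes f_*(L+2A).
\]
At the point corresponding to any fibre $D$, reduced or not, its kernel is $\ext{p+1}H^0(L-D)=0$. So $\psi$ is the inclusion of a subbundle. By the claim, the section $u$ of the target lies in this subbundle at a general point, and hence everywhere. Therefore
\[
h^0\bigl(\ext{p}M_L\otimes(K+A)\bigr)\leq h^0\bigl(\ext{p+1}F\otimes\cO(2)\bigr)=3\binom{g-k+1}{p+1}.\qedhere
\]
\end{proof}

To verify (A2) we use splitting types. For a line bundle $B$ write
\[
f_*B=\cO(a_1-1)\oplus\dots\oplus\cO(a_k-1),\qquad a_1\geq\dots\geq a_k,
\]
and call $(a_1,\dots,a_k)$ the \emph{type} of $B$. The positive entries add up to $h^0(B)$ and the negative entries add up to $-h^1(B)$. Passing to $K-B$ changes the sign of every entry, and passing to $B-A$ lowers every entry by one. If the type has exactly one positive entry and $h^0(B)=n+1$, then $B-nA$ is effective. In that case
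\begin{equation}\label{eq:composed}
B=nA+D\quad\text{with } D\geq 0,\qquad \Cliff(B)=n(k-2)+\deg D.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
The curve $C$ has genus $(k-1)^2$ and avoids the vertex of the cone. The rulings define a cover $f$ of degree $k$ with $2A=\cO_C(1)$, so $h^0(2A)\geq 4$. Conditions (A1) and (A3) hold for $i=k-1$, since $2k-2\leq (k-1)^2-5$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:criterion}, it suffices to check (A2).

A linear form not vanishing at the vertex gives a section of $2A$, and hence a map $f_*B\to f_*B\otimes\cO(2)$ for every line bundle $B$. Generically this map is multiplication by a generator of the field extension $\bC(C)/\bC(\bP^1)$, so it preserves no proper non-zero subbundle. If $a_l-a_{l+1}>2$, it would preserve the sum of the first $l$ summands. Hence $a_l-a_{l+1}\leq 2$ for all $l$.

Let $B$ contribute, with $\Cliff(B)<k-1$. Replacing $B$ by $K-B$ if necessary, we may assume that its type has $m$ positive entries, where $m\leq m':=k-m$. If $m=1$, then \eqref{eq:composed} gives $B=A$ and $h^0(B)=2$. Suppose that $m\geq 2$. We have $|a_l|\leq a_m+2(m-l)$ for $l\leq m$, and $|a_l|\leq 2(l-m)-a_m$ for $l>m$. As $a_m\geq 1$, we get
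\begin{align*}
h^0(B)+h^1(B)&\leq m(m-1)+m'(m'+1)-(m'-m)a_m\\
&\leq m^2+m'^2\leq 4+(k-2)^2.
\end{align*}
Thus $\Cliff(B)\geq 2k-6\geq k-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gonal}]
Let $f\colon C\to\bP^1$ be a general cover of degree $k$ and genus $g$. We have $i\geq k-1$ and $2i\leq g-5\leq 3k-7$, so (A1) and (A3) hold.

For (A2) we use Larson's theorem \cite[Theorem 1.2]{Larson}: on a general cover, the type of every line bundle satisfies
\[
\sum_{l<l'}\max\{0,\,a_l-a_{l'}-1\}\leq g.
\]
Let $B$ contribute and satisfy \eqref{eq:many}, and write $h^0=h^0(B)$ and $h^1=h^1(B)$. Suppose that its type has $m\geq 2$ positive and $m'\geq 2$ negative entries. Summing only over the pairs with $a_l>0>a_{l'}$, we find
\begin{align*}
g\geq m'h^0+mh^1-mm'&=h^0h^1-(h^0-m)(h^1-m')\\
&\geq 2(h^0+h^1)-4\geq 2p+2.
\end{align*}
This contradicts \eqref{eq:numerics}. So \eqref{eq:composed} applies to $B$ or to $K-B$, and $n=1$ because $i<2(k-2)$. Hence $i$ is admissible.

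We now deduce \eqref{eq:criterion} from Riemann--Roch. Put
\[
t=g-2k,\qquad r=g-k,\qquad j=r-p=\lfloor (t-3)/2\rfloor.
\]
Our assumptions give $j\geq 15$, $t\leq 2j+4$ and $r\geq 2t+2\geq 4j+8$. In particular,
\[
\frac{j(t+2)}{r}\leq\frac j2+\frac{j}{2t+2}<\frac j2+\frac14,\qquad \frac{3j}{p+1}<1.
\]
The bundle $M_L$ has rank $r$, and $\deg L=3r-t-2$. So $\ext{p}M_L\otimes(K+A)$ has rank $\binom rp$ and slope $j(3r-t-2)/r+2k$. Writing $\chi$ for its Euler characteristic, we obtain
\begin{align*}
\binom rp^{-1}\left(\chi-3\binom{r+1}{p+1}\right)
&=\frac{j(3r-t-2)}{r}-t+1-\frac{3(r+1)}{p+1}\\
&=3j-t-2-\frac{j(t+2)}{r}-\frac{3j}{p+1}\\
&>(j-6)-\left(\frac j2+\frac14\right)-1>0.
\end{align*}
Thus \eqref{eq:criterion} holds, and Proposition~\ref{prop:criterion} applies.

Finally, for $g\geq 106$ the integer $k=\lfloor (g-33)/2\rfloor$ satisfies the assumptions. The $k$-gonal locus has codimension $g-2k+2\leq 36$ in $\mathcal{M}_g$.
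\end{proof}

\begin{example}
The first case of Theorem~\ref{thm:gonal} is $k=35$ and $g=103$, where $i=49$ and $p=53$. Here $M_L$ has rank $68$ and degree $-169$, and
\[
\chi\bigl(\ext{53}M_L\otimes(K+A)\bigr)=\frac{359}{68}\binom{68}{53}>\frac{23}{6}\binom{68}{53}=3\binom{69}{54}.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
By Lemma~\ref{lem:basic} and Proposition~\ref{prop:criterion}, it suffices to find a cover of genus $g$ and degree $k\in\{5,6\}$ for which $i=k-1$ is admissible and $h^0(2A)\geq 4$. Condition (A1) is then automatic.

\emph{The case $g\geq 15$.} Let $Y$ be a canonical curve of genus $4$ on a quadric cone. It has a unique pencil $A_Y$ of degree $3$, and $2A_Y=K_Y$. Let $\pi\colon C\to Y$ be a double cover with $2g-14$ branch points, and let $f$ be its composition with the trigonal map. Then $C$ has genus $g$, $k=6$ and $h^0(2A)\geq h^0(K_Y)=4$. Condition (A3) holds because $2i=10\leq g-5$.

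To check (A2), let $B$ contribute, with $\Cliff(B)\leq 4$. We may assume $\deg B\leq g-1$. The rank two bundle $\pi_*B$ has degree $e=\deg B-g+7\leq 6$. If it is generically generated by its sections, then it is an extension of two effective line bundles. Clifford's theorem on $Y$ then gives $h^0(B)\leq e/2+2$. Hence $\Cliff(B)\geq g-9>4$, which is impossible.

So the sections generate a line bundle $B'\subset\pi_*B$. We have $h^0(B')=h^0(B)$, and $B-\pi^*B'$ is effective. Therefore
\[
4\geq\Cliff(B)\geq 2\bigl(\deg B'-h^0(B')+1\bigr)=8-2h^1(B').
\]
Both $B'$ and $K_Y-B'$ thus have at least two sections. This forces $B'=A_Y$, and (A2) follows.

\emph{The case $9\leq g\leq 14$.} Let $\bF_2$ be the minimal resolution of a quadric cone in $\bP^3$, and let $S$ be the blow up of $\bF_2$ at $16-g$ general points. On $S$, let $R$ be the class of a ruling, $\Sigma$ the $(-2)$-curve over the vertex, and $H=\Sigma+2R$ the hyperplane class. Then $S$ is a weak del Pezzo surface of degree $d=K_S^2=g-8\geq 1$. We use the following facts, see \cite[Section 8.3]{Dolgachev}. The system $|-2K_S|$ is base point free. The system $|-K_S|$ has dimension $d$; it is base point free for $d\geq 2$ and has one simple base point for $d=1$.

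Let $C$ be a general member of $|H-2K_S|$. It is smooth and irreducible, and it avoids $\Sigma$ and the base locus of $|-K_S|$. By adjunction it has genus $g$. The ruling gives a cover $f$ of degree $k=C\cdot R=5$, with
\[
2A=H|_C,\qquad K=2A-K_S|_C.
\]
Since $H-C=2K_S$ has neither $H^0$ nor $H^1$, we get $H^0(2A)=H^0(S,H)$. Thus $h^0(2A)=4$, and consequently $h^0(A)=2$.

We first check (A3). The class $\Lambda=R-K_S$ is nef and big and restricts to $L$ on $C$. A general $\Gamma\in|\Lambda|$ is connected, and it is smooth by Bertini's theorem, since $|\Lambda|$ has a member which is smooth at the only possible base point. It has genus $2$, and $\Lambda|_\Gamma$ has degree $d+4\geq 5$. So $\Lambda|_\Gamma$ is normally generated by Castelnuovo's theorem. As $H^1(\cO_S)=0$, restriction to $\Gamma$ shows that $\Sym^2H^0(\Lambda)\to H^0(2\Lambda)$ is surjective. Moreover $2\Lambda-C=-\Sigma$ and $H^1(S,-\Sigma)=0$. Hence $\Sym^2H^0(L)\to H^0(2L)$ is surjective, and (A3) holds.

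The bundle $2L$ has degree $4g-14\geq 2g+1$, so it is very ample. By the surjectivity just proved, $H^0(L)$ also separates every divisor of degree $2$. By Riemann--Roch,
\begin{equation}\label{eq:veryample}
h^0(A+D)=2\qquad\text{for all $D\geq 0$ with $\deg D\leq 2$.}
\end{equation}

For (A2) it is enough to show that a contributing line bundle $B$ with $\Cliff(B)=\Cliff(C)\leq 3$ is $A$ or $L$. Replacing $B$ by $K-B$ if necessary, we may assume that at most two of the five entries of its type are positive. If only one is, then $B=A$ by \eqref{eq:composed}. Suppose that two are, so that $h^0(B-A)=h^0(B)-2$. If $h^0(B)\geq 4$, then $B-A$ contributes with Clifford index $\Cliff(B)-1$, which is impossible. If $h^0(B)=3$, then $B=A+D$ with $\deg D\leq 2$, contradicting \eqref{eq:veryample}. So $B\neq A$ is a pencil of degree $n\leq 5$, and it is base point free by the minimality of $\Cliff(B)$. We show that there is no such pencil.

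Let $D=x_1+\dots+x_n\in|B|$ be general. The residue theorem gives a relation $\sum c_l\,\omega(x_l)=0$ for all $\omega\in V$, with every $c_l\neq 0$. So for each $s\in H^0(S,-K_S)$, the numbers $c_l\,s(x_l)$ give a relation among the evaluations of $H^0(2A)$ at the points $x_l$. If $\rho\geq 1$ is the rank of the evaluation of $H^0(S,-K_S)$ on $D$, then
\[
h^0(2A-B)\geq 4-n+\rho.
\]
This is positive unless $n=5$ and $\rho=1$. In that case the non-degenerate map $C\to\bP^d$ given by $|-K_S|$ would factor through the pencil $B$. Then $-K_S\cdot C=2d+4$ would equal $5e$ for an integer $e\geq d$, which is impossible for $d\geq 1$.

Hence $2A-B$ is the class of an effective divisor $Z$ of degree at least $5$. The system $|B|+Z$ is cut out by the planes through a line $\ell\subset\bP^3$, and $Z$ is the scheme-theoretic preimage of $\ell$ in $C$. If $\ell$ lies on the cone, then $Z\in|A|$ and $B=A$. Otherwise $\ell$ meets the cone in a scheme of length $2$. The fibres of $C\to\bP^3$ have length at most $2$, because $C$ has intersection number $2$ with each exceptional curve of $S\to\bF_2$. So $\deg Z\leq 4$. Both cases give a contradiction.
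\end{proof}

\begin{remark}
All our examples have $i>\Cliff(C)$, so they do not contradict Green's conjecture. Indeed, the curves of Theorem~\ref{thm:gonal} satisfy it, see \cite{Aprodu}. Condition (A1) forces $\Cliff(C)\geq 3$, and our arguments leave the conjecture of \cite{HPR} undecided for curves of Clifford index $2$.
\end{remark}

\end{document}
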